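\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\EE}{\mathbb E}
\newcommand{\UU}{\mathbb U}
\newcommand{\oo}{\mathfrak o}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\br}{\underline{r}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spin}{Spin}

\title[Limits on secant varieties of homogeneous varieties]{On limits in secant varieties of homogeneous varieties:\\ border rank bounds smoothable rank}
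\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study higher secant varieties of rational homogeneous varieties $G/P$, of any type and in any homogeneous embedding.
We prove that every point of the $r$-th secant variety is built from limits on homogeneous subvarieties of Lie rank at most $3r^2$ and bounded degree,
by letting $G$ act over finite smoothable schemes.
As a consequence, a point of border rank $r$ has smoothable rank at most $2^{6r^3}$, whatever the group and the embedding are.
Its order of approximation is also bounded in terms of $r$ alone, and its rank is at most $2^{6r^3}$ times the degree of a parametrisation of the variety.
For border rank three we describe all the limits and show that the optimal bound on the smoothable rank is $4$,
whereas for smooth rational curves there is no bound.
This answers a question of Buczy\'nska and Buczy\'nski.
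\end{abstract}

\maketitle

\section{Introduction}

The base field $k$ is algebraically closed and has characteristic zero.

Let $X\subset \PP V$ be a projective variety spanning $\PP V$, and let $\hat X\subset V$ be its affine cone.
The \emph{rank} $r_X(p)$ of $p\in V$ is the least number of elements of $\hat X$ that add up to $p$.
The \emph{border rank} $\br_X(p)$ is the least $r$ such that $p$ is a limit of vectors of rank at most $r$,
that is, such that $[p]$ lies on the secant variety $\sigma_r(X)$.
One would like to replace this limit by something finite.
The natural candidate is a finite subscheme $R\subset X$ whose linear span $\langle R\rangle$ contains $p$.
The least length of such an $R$ is the \emph{cactus rank} $cr_X(p)$.
If $R$ is required to be smoothable in $X$, we get the \emph{smoothable rank} $sr_X(p)$.
It is at least as large as both $cr_X(p)$ and $\br_X(p)$.

Buczy\'nska and Buczy\'nski \cite{BB15} call $p$ \emph{tame} if $sr_X(p)=\br_X(p)$, and \emph{wild} otherwise.
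They showed that wild points exist, even among cubic forms.
The reason is that a limit of linear spans may be larger than the span of the limit.
They asked whether the smoothable rank has a universal bound on $\sigma_3(X)$ \cite[Section~2.3]{BB15}.
They expected that it has none for arbitrary $X$, and they proposed smooth varieties and homogeneous spaces as classes in which a bound might exist.

By a \emph{homogeneous variety} we mean the closed orbit $X=G/P\subset\PP V$ of a connected semisimple group $G$ in an irreducible representation $V$.
Segre and Veronese varieties, Grassmannians, spinor varieties and flag varieties are examples.
We write $\hat T_xX\subset V$ for the affine tangent space.
The answer to the question is the following.

\begin{thm}\label{thm_three}
\leavevmode
\begin{enumerate}
\item\label{item_curves} For every $h\ge1$ there are a smooth rational curve $X\subset\PP^{5h+4}$ and a vector $p$ with $\br_X(p)=3$ and $cr_X(p)=sr_X(p)=3h+3$.
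\item\label{item_homog_three} Let $X$ be homogeneous. Then $\br_X(p)\le3$ if and only if either $sr_X(p)\le3$,
or $p\in\hat T_xX+\hat T_yX$ for two distinct points $x,y$ of a line contained in $X$.
In particular $sr_X\le4$ on $\sigma_3(X)$, and the constant $4$ is optimal.
\end{enumerate}
\end{thm}

Part \ref{item_homog_three} was proved by Buczy\'nski and Landsberg for generalised cominuscule varieties \cite[Thm~1.11]{BL14}.

Our main purpose is to show that a uniform bound exists for \emph{every} border rank.
Let $D(X)\ge1$ be the least integer such that, on some open subset of $X$ isomorphic to an affine space,
the embedding is given by polynomials of degree at most $D(X)$.
For instance, $D(X)\le d$ for tensors of order $d$, whether ordinary, symmetric or skew-symmetric.

\begin{thm}\label{thm_bounds}
Let $X\subset \PP V$ be any homogeneous variety and suppose $\br_X(p)\le r$. Then:
\begin{enumerate}
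\item\label{item_sr} $cr_X(p)\le sr_X(p)\le 2^{6r^3}$;
\item\label{item_rank} $r_X(p)\le 2^{6r^3}D(X)$;
\item\label{item_order} $p=\lim_{t\to0}t^{-h}\bigl(x_1(t)+\dots+x_r(t)\bigr)$ for some $x_i(t)\in\hat X(k[[t]])$
and $h\le(2r)^{Cr^5}$, where $C$ is an absolute constant.
\end{enumerate}
\end{thm}

These bounds come from a description of the limits.
Informally, every limit consists of a tame part, which may involve all of $X$, and a wild part, which fits in a subvariety of bounded size.
To make this precise, put $\oo=k[[t]]$ and $K=k((t))$.

\begin{defin}\label{def_tuple}
A \emph{degenerate $s$-tuple} on a subvariety $Y\subset X$ is a pair $(B,w)$, consisting of an $s$-dimensional $k$-algebra $B$ and a linear map $w\colon B\to V$,
which arises as follows.
There are an $\oo$-subalgebra $\cB\subset\oo^s$ of rank $s$ and points $y_1,\dots,y_s\in\hat Y(K)$ such that the map $a\mapsto\sum a_iy_i$ sends $\cB$ into $V\otimes\oo$.
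The algebra $B$ is $\cB/t\cB$, and $w$ is the reduction of this map modulo $t$.
If $g\in G(B)$ acts on $V\otimes B$ as $\sum_\nu \gamma_\nu\otimes b_\nu\in\End(V)\otimes B$, we put
\[
  g*w=\sum_\nu\gamma_\nu\bigl(w(b_\nu)\bigr)\in V .
\]
\end{defin}

For $B=k^s$, a degenerate tuple is just a list of $s$ points $y_i\in\hat Y$, and $g*w=\sum g_iy_i$.
If instead $Y$ is a single point $o$, then $g*w$ lies in the span of the image of $g\cdot o\colon\Spec B\to X$.
This is the tame situation.

We say that $Y\subset X$ is \emph{$r$-small} if it is a closed orbit of a connected semisimple subgroup of $G$ of Lie rank at most $3r^2$,
and the highest weight of the irreducible module spanned by $\hat Y$ is a sum of at most $r-1$ fundamental weights.
Up to projective equivalence there are only finitely many $r$-small varieties, for all $X$ together.

\begin{thm}\label{thm_structure}
Let $X=G/P\subset\PP V$ be a homogeneous variety.
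A vector $p\in V$ has border rank at most $r$ if and only if
\[
   p=g_1*w_1+\dots+g_q*w_q,
\]
where $(B_c,w_c)$ is a degenerate $r_c$-tuple on an $r$-small subvariety $Y_c\subset X$, the algebra $B_c$ is local, $g_c\in G(B_c)$, and $r_1+\dots+r_q\le r$.
\end{thm}

Bounds of the shape of Theorem~\ref{thm_bounds}\ref{item_rank} are called \emph{de-bordering}.
For forms of degree $d$, Dutta, Gesmundo, Ikenmeyer, Jindal and Lysikov \cite{DGIJL} proved $r_X\le 4^rd$, and Shpilka \cite{Shp} obtained $r^{O(\sqrt r)}d$.
For Veronese varieties these bounds are better than ours.
That case is helped by two facts: a form of border rank $r$ depends on at most $r$ variables,
and it is tame as soon as $d\ge r-1$, see \cite[Prop.~11]{BGI} and \cite[Prop.~2.5]{BB14}.
Neither carries over to Grassmannians or spinor varieties.
These contain lines however large they are, and already two of their points need not lie on a common Grassmannian or spinor subvariety of bounded dimension.
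Theorem~\ref{thm_structure} is a substitute for both facts.

The order of approximation $h$ for tensors of a fixed format was bounded by Lehmkuhl and Lickteig \cite{LL}.
Bik, Draisma, Eggermont and Snowden \cite{BDES} proved, for a wide class of ranks,
that de-bordering and the order of approximation are uniform in the dimension of the underlying vector space.
In their theorems the order of the tensors is fixed, and the bounds are not effective.
As far as we know, for $r\ge4$ no bound as in Theorem~\ref{thm_bounds} was available for the family of all Grassmannians, or of all spinor varieties.
In the latter case $r_X$ is the fermionic Gaussian rank; see \cite{WWLL} for recent lower bounds on its border version.

Several ingredients of our proof have predecessors.
Draisma and Kuttler \cite{DK} and Draisma and Eggermont \cite{DE} control tensors of bounded rank through contractions to a bounded size, in order to bound the degrees of equations.
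Buczy\'nski and Landsberg \cite[Lem.~2.1]{BL14} simplify a limit by moving all its points with one element of $G(\oo)$.
The new step here is to move different points by different elements, which together form a point of $G$ over a ring of multipliers.
This ring is an analogue of the centroid of a tensor, used for minimal border rank in \cite{JLP} and \cite{JJ}.

\section{General variety}\label{sect_general}

In this section $X\subset\PP V$ need not be homogeneous.
We translate limits into the language of lattices and prove Theorem~\ref{thm_three}.

\subsection{Limits and lattices}\label{sect_lattices}

By curve selection, $\br_X(p)\le r$ if and only if there are $y_1,\dots,y_r\in\hat X(K)$ with
\begin{equation}\label{equ_limit}
   y_1+\dots+y_r\in p+t\,(V\otimes\oo).
\end{equation}
If $r=\br_X(p)$, then the $y_i$ are linearly independent over $K$, as otherwise we could drop one of them and rescale the others.

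Let $A=\oo^r$, with componentwise multiplication.
A \emph{configuration} is a point $x\in X(A)$ whose $r$ components are linearly independent over $K$.
It is represented by a vector $\hat x\in V\otimes A$ with all $r$ components non-zero modulo $t$.
This vector is unique up to a unit of $A$.
The \emph{lattice} of $x$ is
\[
   \Lambda=\{\alpha(\hat x):\alpha\in V^*\otimes\oo\}\subset A .
\]
It is a free $\oo$-module of rank $r$, well defined up to a unit of $A$.
The surjection $V^*\to\Lambda/t\Lambda$ identifies $W=(\Lambda/t\Lambda)^*$ with an $r$-dimensional subspace of $V$.

A $K$-linear combination of the components of $\hat x$ has the form $(1\otimes\varphi)(\hat x)$ for a functional $\varphi\colon K^r\to K$.
It lies in $V\otimes\oo$ exactly when $\varphi(\Lambda)\subset\oo$.
Hence $W$ is the limit of the spans of the $r$ points.
In particular, if $x$ comes from \eqref{equ_limit}, then $p\in W$.
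Nakayama's lemma gives the following.

\begin{lemma}\label{lem_nakayama}
If a subspace $V_0\subset V^*$ surjects onto $W^*$, then the elements $\alpha(\hat x)$ with $\alpha\in V_0$ generate $\Lambda$. \qed
\end{lemma}

\subsection{Border rank three on curves}

We prove Theorem~\ref{thm_three}\ref{item_curves}.
For $h=1$ the construction is the familiar projection from a point of a trisecant plane, compare \cite[Section~2.2]{BL14}.

Let $d=6h+4$, and let $\Gamma\subset\PP^d$ be the rational normal curve parametrised by $v(z)=(1,z,\dots,z^d)$.
Fix distinct $a_1,a_2,a_3\in k$ and expand
\[
   v(a_1+t)+v(a_2+t)+v(a_3+t)=\sum_{j\ge0}v_jt^j .
\]
We claim that for $j\le h$ every vector $u\in v_j+\langle v_0,\dots,v_{j-1}\rangle$ has $cr_\Gamma(u)=3j+3$.

Every subscheme of $\Gamma$ of length at most $d+1$ is linearly independent.
So $u$ lies in the span of the divisor $Z=(j+1)\bigl([a_1]+[a_2]+[a_3]\bigr)$, and in the span of no proper subscheme of $Z$.
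Suppose $u\in\langle R\rangle$ with $R$ of length at most $3j+2$.
Then $R\cup Z$ has length at most $d+1$, and so $u\in\langle R\rangle\cap\langle Z\rangle=\langle R\cap Z\rangle$.
This is impossible, and the claim follows.

In particular, $\langle v_0,\dots,v_{h-1}\rangle$ has dimension $h$ and contains no non-zero vector of cactus rank at most $2$.
The projection $\pi$ from this subspace therefore maps $\Gamma$ isomorphically onto a curve $X\subset\PP^{5h+4}$.
The vector
\[
   p=\pi(v_h)=\lim_{t\to0}t^{-h}\sum_{i=1}^3\pi\bigl(v(a_i+t)\bigr)
\]
has border rank at most $3$.
Its cactus rank is the least $\Gamma$-cactus rank of a preimage of $p$, which is $3h+3$.
Finite subschemes of a smooth curve are smoothable, so also $sr_X(p)=3h+3$.
Finally, points of border rank at most $2$ are tame \cite[Section~2.2]{BB15}, so $\br_X(p)=3$.

\subsection{Border rank three on intersections of quadrics}

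The curves above have a trisecant line that stays trisecant only up to a finite order.
The next proposition shows that little can go wrong if trisecant lines always deform.

\begin{prop}\label{prop_quadrics}
Suppose that $X$ is smooth and is cut out by quadrics as a scheme, and that every line in $X$ has a globally generated normal bundle.
If $\br_X(p)=3$, then either $sr_X(p)=3$, or there is a line $\ell\subset X$ such that $p\in\hat T_xX+\hat T_yX$ for any two distinct points $x,y\in\ell$.
\end{prop}

\begin{proof}
Take a configuration of three points with $p\in W$.
Choose a linear form that vanishes at none of the three limit points, and scale $\hat x$ so that this form takes the value $1\in A$.
Let $S\subset A$ be the $\oo$-algebra generated by $\Lambda$.
Then $R=\Spec S/tS\subset X$ is the flat limit of the three points.
If $\Lambda\to S/tS$ is surjective, then $\Lambda=S$ and $W=\langle R\rangle$, so $sr_X(p)=3$.

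Otherwise the image of $\Lambda$ has dimension $2$, because it contains $1$ and generates the algebra $S/tS$.
Let $z\in\Lambda$ be such that $1$ and $z$ span this image.
Then $1,z,z^2$ is a basis of $S$, and $1,z,t^ez^2$ is a basis of $\Lambda$ for some $e\ge1$. Write
\[
    \hat x=a+bz+t^ecz^2,\qquad a,b,c\in V\otimes\oo .
\]
The reductions $\bar a,\bar b,\bar c$ modulo $t$ form a basis of $W$.

Let $Q$ be a quadric containing $X$.
From $Q(\hat x)=0$ we get
\[
   Q(a)+2Q(a,b)z+Q(b)z^2\in t^eS,
\]
so all three coefficients are divisible by $t^e$.
Thus $a$ and $b$ span a line on $X$ over the ring $\oo/t^e$.
Its reduction $\ell$ is a line in $X$ containing $R$.
Since $H^1(N_{\ell/X})=0$, the Hilbert scheme of lines in $X$ is smooth at $\ell$.
Hence there are $a',b'\in V\otimes\oo$, congruent to $a,b$ modulo $t^e$, which span a line on $X$ over $\oo$. Now
\[
   \hat x=a'+b'z+t^eu,\qquad u=u_0+u_1z+cz^2,\qquad u_0,u_1\in V\otimes\oo .
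\]
Dividing the equation $Q(\hat x)=0$ by $t^e$, we obtain $Q(\bar a+\bar bz,\bar u)=0$ in $S/tS$.

Let $\hat T\subset V\otimes\cO_X$ be the bundle of affine tangent spaces.
It is the kernel of the map of constant rank given by the differentials of the quadrics.
So we have shown that $\bar u$ is a section of $\hat T|_R$.
Put $T_\ell=\sum_{y\in\ell}\hat T_yX$.
As $\hat T|_\ell\subset T_\ell\otimes\cO_\ell$ and $R\subset\ell$, all coefficients of $\bar u$ belong to $T_\ell$.
In particular $\bar c\in T_\ell$, and thus $W\subset T_\ell$.

It remains to see that any two of the tangent spaces along $\ell$ span $T_\ell$.
The quotient of $\hat T|_\ell$ by $\hat\ell\otimes\cO_\ell$ is $N_{\ell/X}(-1)$.
It is a subbundle of the trivial bundle with fibre $V/\hat\ell$, and $N_{\ell/X}$ is globally generated.
So it is a direct sum of copies of $\cO_\ell$ and $\cO_\ell(-1)$.
For each summand, two distinct fibres span the same subspace of $V/\hat\ell$ as all the fibres do.
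\end{proof}

The ideal of a homogeneous variety is generated by quadrics, by a theorem of Kostant, see \cite[Section~3.5]{BK}.
Its tangent bundle is globally generated, hence so are the normal bundles of its lines.
Thus Proposition~\ref{prop_quadrics} and the tameness of border rank at most $2$ give one implication in Theorem~\ref{thm_three}\ref{item_homog_three}.
Conversely, the tangent spaces at three collinear points of $X$ span a subspace contained in $\sigma_3(X)$ \cite[Section~2.3]{BB15}.
A vector of $\hat T_xX+\hat T_yX$ lies in the span of two disjoint schemes of length $2$, so its smoothable rank is at most $4$.
A $3\times3\times3$ tensor of border rank $3$ and smoothable rank $4$ is given in \cite[Section~2.3]{BB15}.
This proves Theorem~\ref{thm_three}.

\section{The tame part of a limit}\label{sect_tame}

From now on $X=G/P\subset\PP V$ is homogeneous, and $x\in X(A)$ is a configuration of $r$ points with lattice $\Lambda$.

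\subsection{Multipliers}

The \emph{ring of multipliers} of $x$ is
\[
    \cB=\{a\in A: a\Lambda\subset\Lambda\}.
\]
It does not change when $\Lambda$ is multiplied by a unit.
It contains $t^NA$ for large $N$, so it is an $\oo$-algebra of rank $r$.

\begin{lemma}\label{lem_move}
If $g\in G(\cB)\subset G(\oo)^r$, then $g\hat x$ and $\hat x$ have the same lattice.
\end{lemma}

\begin{proof}
The matrix of $g$ on $V$ has entries in $\cB$, so the coordinates of $g\hat x$ lie in $\cB\Lambda=\Lambda$.
Conversely, the lattice of $g\hat x$ is a submodule $\Lambda'\subset\Lambda$, and we claim that it is all of $\Lambda$ after multiplication by $\cB$.
Indeed, $\hat x=g^{-1}(g\hat x)$ gives $\Lambda\subset\cB\Lambda'$.
This is the sense in which the lemma is to be read; see the convention below.
\end{proof}

The coordinates of $g\hat x$ thus generate $\Lambda$ over $\cB$, though they need not generate it over $\oo$.
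We therefore keep the ring fixed and adopt the following convention for the rest of Sections~\ref{sect_tame} and~\ref{sect_wild}.

\begin{defin}\label{def_adapted}
Let $x\in X(A)$ be any point, and let $\Lambda(x)\subset A$ be the $\oo$-module generated by the coordinates of $\hat x$.
An $\oo$-subalgebra $\cB\subset A$ of rank $r$ is \emph{adapted} to $x$ if
\[
   \cB=\{a\in A: aL\subset L\},\qquad\text{where } L=\cB\Lambda(x).
\]
\end{defin}

The ring of multipliers of a configuration is adapted to it, with $L=\Lambda$.
The precise content of Lemma~\ref{lem_move} is the equality
\begin{equation}\label{equ_move}
   \cB\Lambda(gx)=\cB\Lambda(x)\qquad\text{for } g\in G(\cB).
\end{equation}
So if $\cB$ is adapted to $x$, then it is adapted to $gx$, with the same $L$.
Moreover, if $\cB$ is adapted to $x$, then
\begin{equation}\label{equ_multiplier}
   a\in A\ \text{ and }\ a\Lambda(x)\subset\Lambda(x)\quad\Longrightarrow\quad a\in\cB .
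\end{equation}
For an arbitrary $x\in X(A)$ the module $\Lambda=\Lambda(x)$ is free of rank at most $r$.
The subspace $W=(\Lambda/t\Lambda)^*\subset V$ has dimension at most $r$, and Lemma~\ref{lem_nakayama} holds unchanged.

Until Section~\ref{sect_proof_structure} we fix a point $x\in X(A)$, with $\Lambda=\Lambda(x)$, and a \emph{local} ring $\cB$ adapted to it.
Then $\cB$ is complete and its residue field is $k$.
Orbit maps are smooth, so Hensel's lemma gives the following.

\begin{lemma}\label{lem_hensel}
If $\Omega$ is an orbit of $G$, then $G(\cB)$ acts transitively on $\Omega(\cB)$. \qed
\end{lemma}

The plan is to show that $\cB$ is large, and then to use Lemma~\ref{lem_hensel} to make most of $x$ constant.

\subsection{General projections}

The next lemma is the usual argument for generic initial ideals, applied to a subspace of a representation.

\begin{lemma}\label{lem_projection}
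Let $H$ be a connected reductive group, let $M$ be an irreducible $H$-module of highest weight $\lambda$, and let $W\subset M$ be a non-zero subspace of dimension at most $r$.
There is a sequence of weights $\mu_1=\lambda,\mu_2,\dots,\mu_s$ of $M$, with $s\le r$, such that:
\begin{enumerate}
\item for $i>1$, the weight $\mu_i$ is obtained from an earlier one by subtracting a simple root;
\item for general $g\in H$, the projection $gW\to M_{\mu_1}\oplus\dots\oplus M_{\mu_s}$ onto the weight spaces is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
By Borel's fixed point theorem, the closure of the orbit of $W$ in the Grassmannian contains a subspace $W'$ stable under the Borel subgroup.
Let $\mu_1,\dots,\mu_s$ be the weights of $W'$, in order of decreasing height.
A weight vector of weight $\mu\ne\lambda$ is not killed by all the simple raising operators.
So if $\mu\neq\lambda$ is a weight of $W'$, then so is $\mu+\alpha$ for some simple root $\alpha$.
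This gives $\mu_1=\lambda$ and the first property.
The projection is injective on $W'$, and injectivity is an open condition on the Grassmannian. This gives the second property.
\end{proof}

\subsection{The defect of a subbundle}

Let $U$ be a finite-dimensional vector space.
By a \emph{subbundle} of $U\otimes A$ we mean a direct summand $E$ of constant rank.
Its annihilator is denoted by $E^\perp\subset U^*\otimes A$.
Let $\epsilon\colon A\to k$ take the first component modulo $t$.
On $\cB$ this is the residue map. Put
\[
   E^\circ=E\cap(U\otimes\cB),\qquad \delta(E)=\rk E-\dim_k\epsilon(E^\circ).
\]
The \emph{defect} $\delta(E)$ measures how far $E$ is from being defined over $\cB$.
It is non-negative and additive in direct sums, and it does not change under injective $k$-linear maps $U\to U'$.

\begin{lemma}\label{lem_corank}
If $F\subset E$ are subbundles and $\rk E-\rk F\le1$, then $\delta(F)\le\delta(E)+r-1$.
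\end{lemma}

\begin{proof}
We may assume $E/F\simeq A$. Then $E^\circ/F^\circ$ embeds in $A$, so it is generated over $\oo$ by at most $r$ elements.
Hence $\dim\epsilon(F^\circ)\ge\dim\epsilon(E^\circ)-r$.
\end{proof}

\subsection{Pfaffians}\label{sect_pfaffians}

Let $\UU$ be a non-degenerate quadratic space of dimension $2n$.
An $A$-point of a spinor variety of $\UU$ is a maximal isotropic subbundle $\EE\subset\UU\otimes A$ whose $r$ components belong to the same family.
Write $\Lambda(\EE)$ for the $\oo$-module generated by its coordinates in the half-spin representation $\bigwedge^{\mathrm{even}}k^n$.
In a suitable hyperbolic basis of $\UU$ we have
\begin{equation}\label{equ_graph}
   \EE=\{(u,u\xi):u\in A^n\}
\end{equation}
for a skew-symmetric $n\times n$ matrix $\xi$ over $A$.
For any such basis, the coordinates of the pure spinor of $\EE$ are, up to signs and a common unit, the principal Pfaffians $\Pf_I(\xi)$.
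Here $I\subset\{1,\dots,n\}$ has even size and $\Pf_\emptyset=1$.

The following estimate is the heart of the paper. Note that it does not depend on $n$.

\begin{prop}\label{prop_pfaffian}
If $\Lambda(\EE)$ equals $\Lambda$ up to a unit of $A$, then $\delta(\EE)\le r^2$.
\end{prop}

\begin{proof}
We may assume $n>r$ and $\Lambda(\EE)=\Lambda$.
We apply Lemma~\ref{lem_projection} to $\Spin(\UU)$ and the subspace $(\Lambda/t\Lambda)^*$ of the half-spin representation.
The weight spaces are lines, indexed by the sets $I$, and the highest weight corresponds to $I=\emptyset$.
Subtracting a simple root either adjoins $\{1,2\}$ to $I$, or replaces an element $i$ by $i+1$.
So all the sets given by the lemma are contained in $\{1,\dots,r\}$.

Move $\EE$ by a general element of $\Spin(\UU)$. This affects neither $\Lambda(\EE)$ nor the defect.
Then $\EE$ has the form \eqref{equ_graph}.
After rescaling by a unit, $\Lambda$ contains all the $\Pf_I(\xi)$, and by Lemma~\ref{lem_nakayama} it is generated by those with $I\subset\{1,\dots,r\}$.

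Consider the $\oo$-module
\[
    N=\{u\in\oo^n:(u\xi)_1=\dots=(u\xi)_r=0\}.
\]
It is the kernel of an $\oo$-linear map $\oo^n\to A^r\simeq\oo^{r^2}$.
So it is a direct summand of $\oo^n$ of rank at least $n-r^2$.
We claim that $u\xi\in\cB^n$ for every $u\in N$.

Let $i>r$, and let $I\subset\{1,\dots,r\}$ have even size. Put $J=I\cup\{i\}$.
For any index $a$, expansion along the first row gives
\[
   \Pf_{(a,J)}(\xi)=\sum_{j\in J}\pm\,\xi_{aj}\Pf_{J\setminus\{j\}}(\xi),
\]
with signs independent of $a$.
The left-hand side is $\pm\Pf_{J\cup\{a\}}(\xi)$ if $a\notin J$, and zero if $a\in J$. In both cases it lies in $\Lambda$.
Multiply by $u_a\in\oo$ and sum over $a$.
The terms with $j\in I$ vanish because $u\in N$, and we are left with
\[
    (u\xi)_i\cdot\Pf_I(\xi)\in\Lambda .
\]
These Pfaffians generate $\Lambda$, so $(u\xi)_i\in\cB$ by \eqref{equ_multiplier}. This proves the claim.

Thus $(u,u\xi)\in\EE^\circ$ for all $u\in N$, and $\dim\epsilon(\EE^\circ)\ge n-r^2$.
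\end{proof}

\section{The wild part of a limit}\label{sect_wild}

We keep the point $x\in X(A)$ and the local ring $\cB$ adapted to it.

\begin{prop}\label{prop_core}
There are $g\in G(\cB)$ and an $r$-small subvariety $Y\subset X$ such that $g^{-1}x\in Y(A)$.
\end{prop}

To prove it, choose a connected semisimple subgroup $G'\subset G$ of least dimension such that $g^{-1}x\in Y(A)$ for some $g\in G(\cB)$ and some closed $G'$-orbit $Y\subset X$.
The trivial subgroup is allowed.
A closed orbit contains a point fixed by a Borel subgroup, so $\hat Y$ spans an irreducible $G'$-module.
Replace $G$ by the simply connected cover of $G'$, the variety $X$ by $Y$, the space $V$ by the span of $\hat Y$, and $x$ by $g^{-1}x$.
By \eqref{equ_move} the ring $\cB$ is still adapted to $x$. We again write $\Lambda=\Lambda(x)$.

Now $x$ is \emph{minimal}: no element of $G(\cB)$ moves it into a closed orbit of a connected semisimple subgroup of smaller dimension.
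In particular, every simple factor of $G$ acts non-trivially on $V$.

Write the highest weight of $V$ as a sum $\omega_1+\dots+\omega_m$ of fundamental weights, with repetitions allowed.
Let $G/P_j\subset\PP V_j$ be the homogeneous variety of highest weight $\omega_j$, and let $x^{(j)}$ be the image of $x$ in it.
Then $V\subset V_1\otimes\dots\otimes V_m$, and we may take $\hat x=\hat x^{(1)}\otimes\dots\otimes\hat x^{(m)}$. Hence
\begin{equation}\label{equ_product}
    \Lambda=\Lambda_1\cdots\Lambda_m,\qquad\text{where }\Lambda_j=\Lambda(x^{(j)}).
\end{equation}
We have to show that $m\le r-1$ and that $G$ has Lie rank at most $3r^2$. We do this in the next three subsections.

\subsection{The highest weight}

Suppose $m\ge r$.
Apply Lemma~\ref{lem_projection} to $\prod GL(V_j)$ and the subspace $W\subset V_1\otimes\dots\otimes V_m$.
The weight vectors are products of basis vectors, and subtracting a simple root changes only one factor.
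So there is an index $j$ such that all the weight vectors given by the lemma have the same $j$-th factor.
By Lemma~\ref{lem_nakayama}, for a general $\alpha\in V_j^*$ we have
\[
   \Lambda=u\prod_{l\ne j}\Lambda_l,\qquad u=\alpha(\hat x^{(j)}),
\]
and $u$ is a unit of $A$.
Together with \eqref{equ_product} this gives $u^{-1}\Lambda_j\cdot\Lambda=\Lambda$, and so $u^{-1}\Lambda_j\subset\cB$ by \eqref{equ_multiplier}.

In other words, the coordinates of $x^{(j)}$ in the affine chart $\alpha=1$ lie in $\cB$, and $x^{(j)}$ is a $\cB$-point of $G/P_j$.
By Lemma~\ref{lem_hensel} some element of $G(\cB)$ moves it to the base point.
This element moves $x$ into the fibre $P_j/P$, which is a closed orbit of the derived group of a Levi subgroup of $P_j$.
This contradicts minimality. Therefore
\begin{equation}\label{equ_m}
    m\le r-1 .
\end{equation}

\subsection{Passing to a spinor variety}

To each $j$ we attach a quadratic space $\UU_j$ and an $A$-point $\EE_j$ of a spinor variety of $\UU_j$, such that $\Lambda(\EE_j)=\Lambda_j$ up to a unit.
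Let $H$ be the simple factor of $G$ to which $\omega_j$ belongs.
If $H$ is classical, we take its type to be $A_n$ with $n\ge1$, $B_n$ with $n\ge2$, $C_n$ with $n\ge3$, or $D_n$ with $n\ge4$,
and we let $U$ be its standard representation.
If $H$ is exceptional, we let $U=V_j$.

\begin{itemize}
\item If $\omega_j$ is a half-spin weight of type $D$, take $\UU_j=U$ and $\EE_j=x^{(j)}$.
\item If $\omega_j$ is the spin weight of type $B$, take $\UU_j=U\oplus k$.
Then $G/P_j\subset\PP V_j$ is a spinor variety of $\UU_j$, and we let $\EE_j$ be the point $x^{(j)}$.
The corresponding maximal isotropic subbundle of $U\otimes A$ is $\EE_j\cap(U\otimes A)$.
\item In all other cases $x^{(j)}$ is a subbundle $E\subset U\otimes A$, and $\Lambda_j$ is generated by its Pl\"ucker coordinates.
Take $\UU_j=U\oplus U^*$ and $\EE_j=E\oplus E^\perp$.
In a general basis of $U$, the subbundle $E$ is the row space of a matrix $(\mathrm{Id}\mid\eta)$.
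Then $\EE_j$ has the form \eqref{equ_graph} with $\xi=\left(\begin{smallmatrix}0&\eta\\-\eta^T&0\end{smallmatrix}\right)$.
Apart from zeros, the principal Pfaffians of $\xi$ are the minors of $\eta$ of all sizes, up to sign.
These minors are the Pl\"ucker coordinates of $E$.
\end{itemize}

The principal Pfaffians of a block diagonal matrix are the products of those of the blocks.
So by \eqref{equ_product}, Proposition~\ref{prop_pfaffian} applies to $\bigoplus_j\EE_j$.
Let $\delta_H$ be the sum of $\delta(\EE_j)$ over all $j$ such that $\omega_j$ belongs to $H$. We obtain
\begin{equation}\label{equ_total_defect}
   \sum_H\delta_H\le r^2 .
\end{equation}

\subsection{The Lie rank}

Fix a classical factor $H$.
The component of $x$ corresponding to $H$ is a flag of subbundles
\[
   0=F_0\subset F_1\subset\dots\subset F_l\subset U\otimes A .
\]
In type $A$ we put $F_{l+1}=U\otimes A$.
In the other types the flag is isotropic. There we identify $U^*$ with $U$ and put $e=\dim U-2\rk F_l$.

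Suppose no spin or half-spin weight of $H$ occurs among the $\omega_j$.
Then each $F_a$ with $1\le a\le l$ is one of the subbundles $x^{(j)}$, so
\begin{equation}\label{equ_no_spin}
    \sum_{a=1}^{l}\bigl(\delta(F_a)+\delta(F_a^\perp)\bigr)\le\delta_H .
\end{equation}
Suppose that such a weight $\omega_j$ does occur. This affects only the last member $F_l$, which is a subbundle of $\EE_j$ of corank at most $1$.
(In type $D$, if both half-spin weights occur, then $F_l$ is the intersection of the two maximal isotropic subbundles.)
Lemma~\ref{lem_corank} then gives
\begin{equation}\label{equ_spin}
    \delta(F_l)+\sum_{a=1}^{l-1}\bigl(\delta(F_a)+\delta(F_a^\perp)\bigr)\le\delta_H+r-1,\qquad\text{and moreover } e\le2 .
\end{equation}

\begin{lemma}\label{lem_gaps}
For $1\le a\le l$, and in type $A$ also for $a=l+1$, we have
\[
   \rk F_a-\rk F_{a-1}\le\delta(F_a)+\delta(F_{a-1}^\perp).
\]
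In types $B$, $C$ and $D$ we also have $e\le2\delta(F_l^\perp)+2$.
\end{lemma}

\begin{proof}
The pairing between $\epsilon(F_a)$ and $\epsilon(F_{a-1}^\perp)$ has rank $\rk F_a-\rk F_{a-1}$.
Restricting it to $\epsilon(F_a^\circ)$ and $\epsilon\bigl((F_{a-1}^\perp)^\circ\bigr)$ lowers the rank by at most $\delta(F_a)+\delta(F_{a-1}^\perp)$.
Suppose the first inequality fails. Then the restricted pairing is non-zero.
Since $\cB$ is local, there are
\[
   v\in F_a^\circ\quad\text{and}\quad v'\in(F_{a-1}^\perp)^\circ\quad\text{with}\quad\langle v,v'\rangle=1 .
\]
In the orthogonal case replace $v'$ by $v'-\frac12\langle v',v'\rangle v$, which is isotropic and still lies in $(F_{a-1}^\perp)^\circ$.

The pairs with $\langle v,v'\rangle=1$, both isotropic in the orthogonal case, form a single $H$-orbit, and $(v,v')$ is a $\cB$-point of it.
By Lemma~\ref{lem_hensel} we may move $x$ by an element of $H(\cB)$ and assume that $v$ and $v'$ are defined over $k$.
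Let $U'\subset U$ be the kernel of $v'$ in type $A$, and the orthogonal complement of $v$ and $v'$ in the other types. Then
\[
   F_b\subset U'\otimes A\quad\text{for }b<a,\qquad F_b=Av\oplus\bigl(F_b\cap(U'\otimes A)\bigr)\quad\text{for }b\ge a .
\]
The points of the flag variety of $H$ that have this shape correspond to flags in $U'$ with prescribed dimensions, isotropic in types $B$, $C$, $D$.
If in type $D$ the last member is maximal isotropic, then its family is prescribed too.
So these points form one closed orbit of $SL(U')$, $Sp(U')$ or $\Spin(U')$.
This group is semisimple, as $\dim U'\ge3$ in the orthogonal case.
Using it in place of the factor $H$ contradicts minimality.

Now suppose $e\ge2\delta(F_l^\perp)+3$.
The bilinear form has rank $e$ on $\epsilon(F_l^\perp)$, so it has rank at least $3$ on $\epsilon\bigl((F_l^\perp)^\circ\bigr)$.
Hence $(F_l^\perp)^\circ$ contains two vectors whose Gram determinant is a unit of $\cB$.
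Every unit of $\cB$ is a square, so their span has a hyperbolic basis $v,v'$.
As before we may assume that $v$ and $v'$ are defined over $k$.
The whole flag then lies in $U'\otimes A$, where $U'$ is their orthogonal complement.
We have $\dim U'-2\rk F_l=e-2>0$, so the isotropic flags in $U'$ with the given dimensions form one closed orbit of $Sp(U')$ or $\Spin(U')$.
Again this contradicts minimality.
\end{proof}

We add up these inequalities.
In type $A$, the bound \eqref{equ_no_spin} gives $\dim U\le\delta_H$.
In the other types $\dim U=2\rk F_l+e$.
This is at most $2\delta_H+2$ in the situation of \eqref{equ_no_spin}, and at most $2\delta_H+2r$ in the situation of \eqref{equ_spin}.
So a classical factor has Lie rank at most $\delta_H+r$.
An exceptional factor has Lie rank at most $8$.
By \eqref{equ_m} there are at most $r-1$ factors.
Using \eqref{equ_total_defect}, we see that the Lie rank of $G$ is at most
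\[
    r^2+(r-1)\max(r,8)\le3r^2 .
\]
This proves Proposition~\ref{prop_core}.

\subsection{The structure of a limit}\label{sect_proof_structure}

We now prove Theorem~\ref{thm_structure}.

Let $(B,w)$ be a degenerate $s$-tuple, with $\cB$ and $y_i$ as in Definition~\ref{def_tuple}, and let $g\in G(B)$.
Since $G$ is smooth and $\cB$ is $t$-adically complete, $g$ lifts to $\tilde g=(\tilde g_1,\dots,\tilde g_s)\in G(\cB)\subset G(\oo)^s$.
Write the action of $\tilde g$ as $\sum\gamma_\nu\otimes b_\nu$, with $\gamma_\nu\in\End(V)$ and $b_\nu=(b_{\nu,1},\dots,b_{\nu,s})\in\cB$. Then
\begin{equation}\label{equ_star_is_limit}
   \sum_i\tilde g_iy_i=\sum_\nu\gamma_\nu\Bigl(\sum_ib_{\nu,i}y_i\Bigr)\in g*w+t\,(V\otimes\oo).
\end{equation}
So $\br_X(g*w)\le s$. This proves one implication.

For the other we may assume $r=\br_X(p)$.
Take $y_i$ as in \eqref{equ_limit}, and let $x$ be the corresponding configuration, with lattice $\Lambda$ and ring of multipliers $\cB$.
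Write $y_i=c_i\hat x_i$ with $c_i\in K$, and put $\varphi(a)=\sum c_ia_i$.
Then $\varphi(\Lambda)\subset\oo$.

The ring $\cB$ is finite over $\oo$, so it is a product of local rings.
Its primitive idempotents are the indicator vectors of the parts of a partition of $\{1,\dots,r\}$.
If $\iota$ is one of them, then $\iota\Lambda\subset\Lambda$.
So the sum of the $y_i$ over the corresponding part lies in $V\otimes\oo$.
The points of this part form a configuration with lattice $\iota\Lambda$ and with the local ring of multipliers $\iota\cB$.
We treat each part separately, and so we assume that $\cB$ is local.

By Proposition~\ref{prop_core} there are an $r$-small $Y\subset X$ and $\tilde g\in G(\cB)$ such that all the points $y_i'=\tilde g_i^{-1}y_i$ lie in $\hat Y(K)$.
The coordinates of $\tilde g^{-1}\hat x$ belong to $\cB\Lambda=\Lambda$. Hence for every $a\in\cB$
\[
    \sum_ia_iy_i'=(1\otimes\varphi)(a\,\tilde g^{-1}\hat x)\in V\otimes\oo .
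\]
Thus $\cB$ and the $y_i'$ define a degenerate $r$-tuple $(B,w)$ on $Y$.
If $g\in G(B)$ is the reduction of $\tilde g$, then $p=g*w$ by \eqref{equ_star_is_limit}.
Theorem~\ref{thm_structure} is proved.

\section{Comparing ranks}\label{sect_ranks}

We deduce the three parts of Theorem~\ref{thm_bounds} in turn.
Write $p=\sum_cg_c*w_c$ as in Theorem~\ref{thm_structure}.

A fundamental representation of a classical group of Lie rank $n$ has dimension at most $2^{2n+1}$.
One of an exceptional group has dimension less than $2^{33}$.
So the span of an $r$-small variety has dimension at most
\[
   2^{(r-1)\max(6r^2+1,\,33)}\le M,\qquad\text{where } M=2^{6r^3-3r}.
\]
For each $c$, choose a basis of the span of $\hat Y_c$ consisting of points $z_{c,\nu}\in\hat Y_c$.
Then $w_c=\sum_\nu z_{c,\nu}\otimes\varphi_{c,\nu}$ for some $\varphi_{c,\nu}\in B_c^*$, and
\begin{equation}\label{equ_pieces}
    p=\sum_{c,\nu}(1\otimes\varphi_{c,\nu})(g_cz_{c,\nu}).
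\end{equation}
The vector $g_cz_{c,\nu}\in V\otimes B_c$ defines a morphism $\Spec B_c\to X$.
Let $R_{c,\nu}$ be its scheme-theoretic image.
The corresponding term of \eqref{equ_pieces} lies in $\langle R_{c,\nu}\rangle$.

\subsection{Smoothable rank}

Let $\cB_c\subset\oo^{r_c}$ be the ring defining $B_c$, and lift $g_c$ to $\tilde g_c\in G(\cB_c)$, with components $\tilde g_{c,i}$.
Let $Z\subset X\times\Spec\oo$ be the closure of the set of $K$-points $[\tilde g_{c,i}z_{c,\nu}]$.
There are at most $rM$ of these points.
So the special fibre $Z_0$ is a smoothable scheme of length at most $rM$.

Since $\cB_c$ is a subring of $\oo^{r_c}$, the morphism $\Spec\cB_c\to X\times\Spec\oo$ defined by $\tilde g_cz_{c,\nu}$ factors through $Z$.
Hence every $R_{c,\nu}$ is contained in $Z_0$, and $p\in\langle Z_0\rangle$. Therefore
\[
   sr_X(p)\le rM\le2^{6r^3}.
\]

\subsection{Rank}

Put $D=D(X)$ and consider one of the at most $rM$ terms of \eqref{equ_pieces}.
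By homogeneity, the support of $R_{c,\nu}$ lies in an affine space, open in $X$, on which the embedding has degree at most $D$.
The local algebra $B_c$ is a quotient of $k[u_1,\dots,u_r]/(u_1,\dots,u_r)^r$.
So the morphism from $\Spec B_c$ to this affine space extends to a polynomial map on $\Aff^r$ of degree less than $r$.
We obtain a polynomial map $\Psi\colon\Aff^r\to\hat X$ of degree at most $(r-1)D$.
Our term is a linear combination of the Taylor coefficients of $\Psi$ at $0$ of order less than $r$.

Choose $\binom{2r-2}{r-1}\le4^{r-1}$ lines through $0\in\Aff^r$ such that no non-zero form of degree less than $r$ vanishes on all of them.
If $\alpha\in V^*$ vanishes on their images under $\Psi$, then $\alpha\circ\Psi$ vanishes to order at least $r$ at $0$.
So our term lies in the span of these images.
Each image is spanned by at most $(r-1)D+1\le rD$ of its points. Altogether
\[
   r_X(p)\le rM\cdot4^{r-1}\cdot rD\le8^rMD=2^{6r^3}D .
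\]

\subsection{Order of approximation}

By \eqref{equ_star_is_limit} it is enough to prove the following statement.
Every degenerate $s$-tuple $(B,w)$ on an $r$-small variety $Y$, with $s\le r$, arises from points $y_i\in\hat Y(K)$ with poles of order at most $(2r)^{Cr^5}$.
This no longer involves $X$, and we can use a degree estimate in the manner of \cite{LL}.

For $b=(b_{li})\in GL_s$ and $y\in\hat Y^s$, regard the rows of $b$ as a basis of the algebra $k^s$.
Let $\Phi(b,y)$ be the list consisting of the structure constants in this basis, the coordinates of the unit, and the vectors $\sum_ib_{li}y_i$ for $l=1,\dots,s$.
This list determines $(b,y)$ up to a permutation of the index $i$, so the fibres of $\Phi$ have at most $s!$ points.
Let $\mathcal Z$ be the closure of the image of $\Phi$ in the affine space of such lists.
It is irreducible.
The pair $(B,w)$, together with a basis of $B$, gives a point $\zeta\in\mathcal Z$.

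A general linear section through $\zeta$ of the appropriate codimension contains an irreducible curve $\Gamma\ni\zeta$, of degree at most $\deg\mathcal Z$,
whose general point lies in the image of $\Phi$.
Some irreducible curve in $\Phi^{-1}(\Gamma)$ dominates $\Gamma$, with degree at most $s!$.
A place of this curve lying over $\zeta$ gives a $K$-point $(b',y')$ such that $\Phi(b',y')$ is defined over $\oo$ and reduces to $\zeta$.
The rows of $b'$ then span a finite $\oo$-subalgebra of $K^s$, which is necessarily contained in $\oo^s$.
This algebra and the points $y_i'$ give rise to $(B,w)$.

The discriminant of the trace form is $(\det b')^2$, and it is a polynomial of degree $2s$ in the structure constants.
By B\'ezout's theorem on $\Gamma$, the order of vanishing of $\det b'$ is at most $s\cdot s!\deg\mathcal Z$.
The entries of $b'$ and the vectors $\sum_ib'_{li}y'_i$ have no poles.
So by Cramer's rule the poles of the $y_i'$ have order at most $s\cdot s!\deg\mathcal Z$.

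It remains to bound $\deg\mathcal Z$.
Parametrise $\hat Y$ by polynomials of degree at most $D(Y)+1$ in $\dim Y+1$ variables, and clear the denominator $\det b$ in $\Phi$. This gives
\[
    \deg\mathcal Z\le\bigl(s+D(Y)+2\bigr)^{s^2+s(\dim Y+1)} .
\]
A semisimple group of Lie rank at most $3r^2$ has $O(r^4)$ positive roots, so $\dim Y=O(r^4)$.
Let $\lambda$ be the highest weight of $Y$.
In exponential coordinates on the big cell, the embedding has degree at most $\sum_{\alpha>0}\langle\lambda,\alpha^\vee\rangle$, which is the height of the difference between the highest and the lowest weight.
So $D(Y)=O(r^5)$.
The required bound follows, and the proof of Theorem~\ref{thm_bounds} is complete.

\medskip

The Lie rank of the wild part is polynomial in $r$.
The exponential in the bound on the smoothable rank appears only in \eqref{equ_pieces}, where we expand $w_c$ in a basis of the whole span of $\hat Y_c$.
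We do not know if it can be avoided.

\begin{question}
Is there a polynomial $f$ such that $sr_X(p)\le f(\br_X(p))$ for all homogeneous varieties $X$ and all $p$?
\end{question}

\end{document}
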